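\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lo}{\mathcal{L}}

\begin{document}

\title{An Elementary Proof of the Minimax Rates for\\
Double Sparse Structure over $\ell_u(\ell_q)$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Zhang and Yin gave minimax rates for estimating a Gaussian mean matrix that is
sparse both across and within its columns, and found a phase transition over
$\ell_u(\ell_q)$-balls. Their proof uses Gilbert--Varshamov codes, Fano's inequality,
entropy numbers of vector-valued sequence spaces, chaining and peeling. We give a short
proof that needs none of these tools and relies on no outside result beyond the
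inequalities of Cauchy--Schwarz, Jensen and Markov. The lower bounds come from placing
one spike in each of several disjoint blocks. The upper bounds hold for the same
constrained least-squares estimator and come from applying one scalar inequality twice,
first to the entries of the noise and then to its columns. We also show that the stated
formula is too large at one edge of its stated range, and we find the correct rate there.
\end{abstract}

\noindent\textit{Key words}: double sparsity, Gaussian location model, least squares,
minimax rates, phase transition.

\section{Introduction}

Suppose that an unknown matrix $\theta^*\in\mathbb{R}^{d\times m}$ is observed $n$ times
in noise,
\begin{equation}\label{model}
Y^i=\theta^*+Z^i,\qquad i=1,\dots,n,
\end{equation}
where all entries of all the $Z^i$ are independent $\mathcal N(0,\sigma^2)$ variables.
We regard the columns $\theta_1,\dots,\theta_m$ of a matrix $\theta$ as groups, and study
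parameter spaces in which few groups matter and few entries matter in each group.

\begin{definition}[Double sparsity]
Let $1\le s\le m$ and $1\le s_0\le d$ be integers, $q\in(0,1]$ and $R_q>0$. Among the
matrices with at most $s$ nonzero columns, $\Theta_0$ consists of those with at most
$s_0$ nonzero entries per column, and $\Theta_q$ consists of those with
$\|\theta_j\|_q^q\le R_q$ for all $j$.
\end{definition}

\begin{definition}[Double soft sparsity]
For $u,q\in(0,1]$ and $R>0$, the $\ell_u(\ell_q)$-ball is
$\Theta_{u,q}=\{\theta:\sum_{j=1}^m\|\theta_j\|_q^u\le R\}$.
\end{definition}

Write $\M(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\E\|\hat\theta-\theta\|_F^2$ for
the minimax risk. Theorems 1 and 2 of Li, Zhang and Yin \cite{LZY} give the order of
$\M(\Theta_0)$ and $\M(\Theta_q)$. Their Theorem 3 is the phase transition: for
$\sigma=1$, in a sparse high-dimensional regime,
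\begin{equation}\label{phase}
\M(\Theta_{u,q})\asymp
\begin{cases}
R\big(\frac{\log d}{n}\big)^{1-\frac u2}+R\big(\frac{\log m}{n}\big)^{1-\frac u2},
 & u>q,\\[3pt]
R^{\frac qu}\big(\frac{\log d}{n}\big)^{1-\frac q2}+R\big(\frac{\log m}{n}\big)^{1-\frac u2},
 & u\le q,\ m>d,\\[3pt]
R^{\frac qu}\big(\frac{\log d}{n}\big)^{1-\frac q2}, & u\le q,\ m\le d.
\end{cases}
\end{equation}
The purpose of this paper is to prove all three theorems from first principles.

\subsection{Related literature}

Rates over a single $\ell_q$-ball go back to Donoho and Johnstone \cite{DJ}. Raskutti,
Wainwright and Yu \cite{RWY} treated regression by metric entropy, and Aolaritei et
al.\ \cite{AJPU} proved that least squares is rate-optimal over such a ball at every
noise level when $q\le1$. For exactly sparse groups, Abramovich and Grinshtein \cite{AG}
obtained the rates from an oracle inequality for a complexity-penalized estimator, and
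Cai, Zhang and Zhou \cite{CZZ} studied the regression problem. The proof of \eqref{phase}
in \cite{LZY} follows the plan of \cite{RWY}. Its lower bound combines nested codes with
a linear program. Its upper bound feeds the entropy theorem of Edmunds and Netrusov
\cite{EN} (see also \cite{MU}) into chaining and peeling.

Our ingredients have precedents. The prior with one spike per block is classical
\cite[Chapter~8]{J}, and summing errors over blocks is the idea of Assouad's lemma
\cite{Yu}. Soft thresholding the noise is a standard way to bound Gaussian widths
\cite{CRPW}; the Euclidean norm of a thresholded group appears in the analysis of the
sparse group Lasso \cite{CZZ,NFGS}. The closest relative of our inequality \eqref{noise}
is the bound by entrywise and groupwise norms in \cite{LZY2}, which builds on \cite{BLT}
and is proved by sorting, union bounds and Gaussian concentration. Inequality
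\eqref{young} is a pointwise form of a truncation argument in \cite{RWY}. What we add is
the observation that the thresholding step can be iterated, and that this is enough for
all the spaces above.

\subsection{Our contributions}

\begin{itemize}
\item One lemma gives every lower bound, in probability as well as in expectation. It
needs no packing of the parameter space.
\item One inequality gives every upper bound for constrained least squares, with
exponential tails. The regimes of \eqref{phase} need no separate treatment.
\item We prove \eqref{phase} throughout the polynomial regime described in \cite{LZY}.
The displayed hypothesis of \cite{LZY} is slightly wider, and \eqref{phase} can fail
under it. We determine the rate under that wider hypothesis as well.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{main} states the results, Section \ref{key} outlines the arguments, and
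Section \ref{concl} concludes. Complete proofs are in the Appendix.

\section{Main Results}\label{main}

\subsection{Notations and preliminaries}

We assume $m,d\ge2$ and write $[m]=\{1,\dots,m\}$. Constants implied by $\lesssim$,
$\gtrsim$ and $\asymp$ depend only on $u,q$ and, where these are assumed, on $\gamma$ and
$K$.

The sample mean is sufficient in \eqref{model}. After multiplying it by $\sqrt n/\sigma$,
we may work with
\[
Y=\theta+Z,\qquad Z_{ij}\ \text{independent}\ \mathcal N(0,1).
\]
The constraints in $\Theta_q$ and $\Theta_{u,q}$ become $\|\theta_j\|_q\le r$ and
$\sum_j\|\theta_j\|_q^u\le\rho^u$, where
\[
r=R_q^{1/q}\sqrt n/\sigma,\qquad \rho=R^{1/u}\sqrt n/\sigma .
\]
All results below are in these units. Multiply squared errors by $\sigma^2/n$ to return
to \eqref{model}.

Let $\Lo(\Theta)$ be the supremum of those $x\ge0$ for which
\[
\inf_{\hat\theta}\sup_{\theta\in\Theta}P\big(\|\hat\theta-\theta\|_F^2\ge x\big)\ge\tfrac12 .
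\]
By Markov's inequality $\M(\Theta)\ge\Lo(\Theta)/2$. The least-squares estimator over
$\Theta$ is any measurable minimizer of $\|Y-\theta\|_F$ over $\theta\in\Theta$. With the
convention $0^0=0$, put
\[
S_p(\theta)=\sum_{i,j}|\theta_{ij}|^p,\qquad G_u(\theta)=\sum_j\|\theta_j\|_2^u .
\]
Both are subadditive for $p,u\in[0,1]$.

\subsection{Lower Bounds on $\ell_2$-loss}

The rates for $\Theta_0$ and $\Theta_q$ are
\[
\psi_0=s\log\frac{em}s+ss_0\log\frac{ed}{s_0},\qquad
\psi_q=\Big\{s\log\frac{em}s+sr^q(\log d)^{1-q/2}\Big\}\wedge sr^2 .
\]

\begin{theorem}\label{t1}
\begin{itemize}
\item[(a)] Case $q=0$: $\Lo(\Theta_0)\gtrsim\psi_0$.
\item[(b)] Case $q\in(0,1]$: if $r^q\le Kd^{1-\gamma}$ for constants $K>0$ and
$\gamma\in(0,1)$, then $\Lo(\Theta_q)\gtrsim\psi_q$.
\end{itemize}
\end{theorem}

The hypothesis in (b) is the standing assumption of \cite{LZY}. The cap $sr^2$ is the
risk of the zero estimator. It covers the degenerate case that \cite{LZY} sets aside in a
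remark, and has no effect on the order of $\psi_q$ once $r^2\gtrsim\log(emd/s)$.

\subsection{Upper Bounds on $\ell_2$-loss}

\begin{theorem}\label{t2}
Let $q\in[0,1]$ and let $\hat\theta$ be the least-squares estimator over $\Theta_q$.
There is an absolute constant $C$ such that, for each $x\ge C\psi_q$, with probability at
least $1-e^{-x/256}$ over $Z$,
\[
\|\hat\theta-\theta\|_F^2\le x\quad\text{simultaneously for all }\theta\in\Theta_q .
\]
Moreover $\sup_{\theta\in\Theta_q}\E\|\hat\theta-\theta\|_F^2\le C\psi_q$.
\end{theorem}

\subsection{Minimax rates over $\ell_u(\ell_q)$-balls}

Define three effective sparsity levels,
\[
a=\frac{\rho^u}{(\log d)^{u/2}},\qquad b=\frac{\rho^u}{(\log m)^{u/2}},\qquad
c=\frac{\rho^q}{(\log d)^{q/2}} .
\]
For $\sigma=1$, the hypothesis displayed in \cite{LZY} is
\begin{equation}\label{cond}
\log m<a\le\frac m{\log m},\qquad \log m<b\le\frac m{\log m},\qquad
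\log d<c<\frac d{\log d}.
\end{equation}
The text accompanying it takes $a,b$ to be powers of $m$, and $c$ a power of $d$, with
exponents in $(0,1)$. We need only the bound on $c$ from this, and only when $u<q$.

\begin{theorem}\label{t3}
Let $u,q\in(0,1]$, assume \eqref{cond}, and put $\Psi=(a\vee c)\log d+b\log m$.
\begin{itemize}
\item[(a)] The least-squares estimator over $\Theta_{u,q}$ has maximum risk
$\lesssim\Psi$.
\item[(b)] If $u\ge q$, or if $c\le d^{1-\gamma}$ for a constant $\gamma\in(0,1)$, then
$\Lo(\Theta_{u,q})\gtrsim\Psi$. Hence $\M(\Theta_{u,q})\asymp\Psi$.
\end{itemize}
\end{theorem}

This is \eqref{phase}. Indeed, for $d\ge3$ we have $c>1$ and $a=c^{u/q}$, so $a\vee c$
equals $a$ when $u>q$ and $c$ when $u\le q$. If $u\le q$ and $m\le d$, then also
$b\log m\le a\log d\le c\log d$. (For $d=2$, all these quantities are of order one; see
Section \ref{pf3}.)

The only case of \eqref{cond} left out of part (b) is $u<q$ with $c=d^{1-o(1)}$. The next
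result includes it.

\begin{theorem}\label{t4}
Let $0<u<q\le1$, assume only \eqref{cond}, and put $\Lambda=1\vee\log(d/\rho^q)$. Then
\[
\M(\Theta_{u,q})\asymp\rho^q\Lambda^{1-q/2}+b\log m,
\]
and least squares attains this rate.
\end{theorem}

\begin{remark}\label{counter}
Condition \eqref{cond} alone does not imply \eqref{phase}. Take $u<q$, $m=d\to\infty$ and
$c=d/(2\log d)$. Then $a=b=c^{u/q}$, so \eqref{cond} holds for large $d$, and
$\Psi\asymp d$. But $\Lambda\asymp\log\log d$, and Theorem \ref{t4} gives
\[
\M(\Theta_{u,q})\asymp d\Big(\frac{\log\log d}{\log d}\Big)^{1-q/2}=o(\Psi).
\]
So the restriction in Theorem \ref{t3}(b) cannot simply be dropped.
\end{remark}

\section{Key Points of Proofs of Main Theorems}\label{key}

\subsection{Proof Sketch of Theorem \ref{t1}}

A spike of height a small multiple of $\sqrt{\log N}$ cannot be located among $N$
entries. With independent spikes in disjoint blocks, any estimator therefore misses a
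fixed fraction of them. We take the blocks to be either pieces of columns or unions of
columns.

\subsection{Proof Sketch of Theorem \ref{t2}}

Cut the entries of $|Z|$ at a level $\lambda$. What is left of a column has a Euclidean
norm with a finite Gaussian-type exponential moment, like a single entry. So these norms
can be cut in turn at a level $\mu$, leaving a remainder $W$. This gives
\[
\langle Z,\Delta\rangle\le\lambda S_1(\Delta)+\mu G_1(\Delta)+W\|\Delta\|_F
\]
for all matrices $\Delta$. A scalar inequality then trades $S_1$ and $G_1$ for $S_p$ and
$G_u$.

\subsection{Proof Sketch of Theorem \ref{t3}}

On $\Theta_{u,q}$ we have $G_u\le\rho^u$ and $S_p\le\rho^p$ with $p=u\vee q$. This
maximum is the source of the phase transition. For the lower bound, we put $a$ or $b$
spikes in different columns, or $c$ spikes in one column.

\section{Conclusion}\label{concl}

The minimax theory of double sparse means reduces to a block prior and two rounds of
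thresholding. The upper bound uses only independence of the noise entries and the value
of $\E e^{Z_{ij}^2/4}$, so it extends, with other constants, to independent sub-Gaussian
noise. We have not considered the applications in \cite{LZY} to regression and to
iterative hard thresholding.

\appendix
\section{Appendix}

\subsection{Technical Lemma for lower bounds}

\begin{lemma}\label{low}
Let $k\in[m]$, $t\in[d]$ and $h\in(0,\infty]$. Suppose that $\Theta$ contains every
matrix with at most $k$ nonzero columns, at most $t$ nonzero entries per column, and
entries of absolute value at most $h$. Then
\[
\text{\rm(i)}\quad\Lo(\Theta)\gtrsim kt\Big(h^2\wedge\log\frac{ed}t\Big),\qquad\qquad
\text{\rm(ii)}\quad\Lo(\Theta)\gtrsim k\Big(h^2\wedge\log\frac{emd}k\Big).
\]
\end{lemma}

\begin{proof}
Choose $J$ disjoint blocks of $N$ entries. For (i), take $t$ blocks of size
$N=\lfloor d/t\rfloor$ in each of the first $k$ columns, so $J=kt$. For (ii), take $J=k$
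blocks made of $\lfloor m/k\rfloor$ whole columns, so $N=d\lfloor m/k\rfloor$. Put
\[
Q=4N,\qquad \delta^2=h^2\wedge\tfrac1{64}\log Q .
\]
Since $\log Q$ is at least half of the logarithm in the claim, it suffices to show that
$\Lo(\Theta)\ge J\delta^2/64$.

Draw $\theta$ at random as follows. Outside the blocks it is zero. Independently in each
block, it is uniform over the $Q$ vectors that have a single nonzero entry, equal to
$\pm\delta$ or $\pm\delta/2$. Then $\theta\in\Theta$, and the $Q$ vectors are at mutual
distance at least $\delta/2$. Fix an estimator $\hat\theta$, and call a block a
\emph{hit} if the Euclidean error of $\hat\theta$ on it is less than $\delta/4$.

Fix a block and condition on the values of $\theta$ outside it. Let $P_v$ be the law of
$Y$ when $\theta$ equals $v$ on the block, and let $E_v$ be the event that $\hat\theta$
is at distance less than $\delta/4$ from $v$ there. The $Q$ events $E_v$ are disjoint, and
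\[
\E_0\Big(\frac{dP_v}{dP_0}-1\Big)^2=e^{\|v\|_2^2}-1\le Q^{1/64}-1\le\frac Q{64}.
\]
By Cauchy--Schwarz, $P_v(E_v)\le P_0(E_v)+\frac18\sqrt{QP_0(E_v)}$. Average over $v$ and
use $\sum_vP_0(E_v)\le1$ and concavity of the square root. The probability of a hit is
then at most $\frac1Q+\frac18\le\frac38$.

By Markov's inequality, with probability at least $\frac12$ there are fewer than $3J/4$
hits. In that case $\|\hat\theta-\theta\|_F^2\ge(J/4)(\delta/4)^2$. Some fixed
$\theta\in\Theta$ gives this last event probability at least $\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

For (a), apply both parts of Lemma \ref{low} with $(k,t,h)=(s,s_0,\infty)$.

For (b), part (ii) with $(k,t,h)=(s,1,r)$ gives
$\Lo(\Theta_q)\gtrsim s\{r^2\wedge\log(emd/s)\}$. If $r^2\le\log(emd/s)$, we are done.
Otherwise we have obtained the term $s\log(em/s)$, and $y=r^q(\log d)^{-q/2}\ge1$. Take
$k=s$, $h^2=\log d$ and $t=\lfloor y\wedge d^{1-\gamma}\rfloor$. Then $th^q\le r^q$, so
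the lemma applies, and $t\gtrsim y$ by hypothesis. Part (i) gives
$\Lo(\Theta_q)\gtrsim\gamma st\log d\gtrsim sr^q(\log d)^{1-q/2}$. \qed

\subsection{Technical Lemmas for upper bounds}

\begin{lemma}\label{cut}
Let $w_1,\dots,w_N\ge0$ be independent with $\E e^{w_i^2/4}\le\kappa$. For $\lambda\ge0$,
put $\xi^2=\sum_i(w_i-\lambda)_+^2$ with $\xi\ge0$. Then
\[
\sum_iw_i|x_i|\le\lambda\|x\|_1+\xi\|x\|_2\quad\text{for all }x\in\mathbb R^N,
\qquad \E e^{\xi^2/4}\le\exp\big(N\kappa e^{-\lambda^2/4}\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from $w_i\le\lambda+(w_i-\lambda)_+$ and Cauchy--Schwarz. For the
second, $(w-\lambda)^2\le w^2-\lambda^2$ when $w\ge\lambda$, so
$e^{(w_i-\lambda)_+^2/4}\le1+e^{(w_i^2-\lambda^2)/4}$. Take expectations and multiply
over $i$.
\end{proof}

\begin{lemma}\label{up}
Let $u,p\in[0,1]$, and suppose that $G_u\le A$ and $S_p\le B$ on a closed set $\Theta$.
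For $k\in[m]$ and $t\in[d]$, put
\[
\lambda^2=4\log(d/t),\qquad\mu^2=8t+4\log(m/k).
\]
There is a function $W$ of $Z$ alone with $\E e^{W^2/4}\le e^k$, and hence
$\E W^2\le4k$, such that for every $\theta\in\Theta$ the least-squares estimator satisfies
\[
\|\hat\theta-\theta\|_F^2\le128\big(B\lambda^{2-p}+A\mu^{2-u}\big)+16W^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{cut} at level $\lambda$ to the absolute entries of each column $Z_j$,
with $\kappa=\E e^{Z_{ij}^2/4}=\sqrt2$. This gives independent $\xi_1,\dots,\xi_m$ with
\begin{equation}\label{column}
\langle Z_j,x\rangle\le\lambda\|x\|_1+\xi_j\|x\|_2\quad\text{for all }x,
\qquad\E e^{\xi_j^2/4}\le e^{2t}.
\end{equation}
Apply it again at level $\mu$ to $\xi_1,\dots,\xi_m$, with $\kappa=e^{2t}$. This gives
$W$ with $\E e^{W^2/4}\le e^k$ and, for every matrix $\Delta$,
\begin{equation}\label{noise}
\langle Z,\Delta\rangle\le\lambda S_1(\Delta)+\mu G_1(\Delta)+W\|\Delta\|_F .
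\end{equation}
Now let $\Delta=\hat\theta-\theta$. Expanding $\|Y-\hat\theta\|_F^2\le\|Y-\theta\|_F^2$
yields $\|\Delta\|_F^2\le2\langle Z,\Delta\rangle$, so
\[
4\|\Delta\|_F^2\le8\lambda S_1(\Delta)+8\mu G_1(\Delta)+8W\|\Delta\|_F .
\]
For $x,y\ge0$ and $p\in[0,1]$,
\begin{equation}\label{young}
yx\le x^2+y^{2-p}x^p,
\end{equation}
because $yx\le x^2$ if $x\ge y$, and $yx\le y^{2-p}x^p$ if $x<y$. Apply \eqref{young}
with exponent $p$ to each $8\lambda|\Delta_{ij}|$, and with exponent $u$ to each
$8\mu\|\Delta_j\|_2$. Also $8W\|\Delta\|_F\le\|\Delta\|_F^2+16W^2$. Subtracting
$3\|\Delta\|_F^2$ leaves
\[
\|\Delta\|_F^2\le64\lambda^{2-p}S_p(\Delta)+64\mu^{2-u}G_u(\Delta)+16W^2 .
\]
By subadditivity, $S_p(\Delta)\le2B$ and $G_u(\Delta)\le2A$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

If $q>0$ and $\psi_q=sr^2$, use the deterministic bound
$\|\hat\theta-\theta\|_F^2\le4sr^2$. Otherwise $\psi_q\ge s$, and we apply Lemma \ref{up}
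with $u=0$, $A=k=s$ and
\[
(p,B,t)=(0,ss_0,s_0)\ \text{ if }q=0,\qquad (p,B,t)=(q,sr^q,1)\ \text{ if }q>0 .
\]
In both cases $\|\hat\theta-\theta\|_F^2\le C'\psi_q+16W^2$ with $C'$ absolute. The bound
in expectation follows from $\E W^2\le4s$. For $x\ge(2C'\vee256)\psi_q$, Markov's
inequality gives
\[
P(16W^2>x/2)\le e^{s-x/128}\le e^{-x/256}.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{t3}}\label{pf3}

If $m=2$ or $d=2$, then \eqref{cond} forces $\rho\asymp1$ and bounds both $m$ and $d$.
The rates in Theorems \ref{t3} and \ref{t4} are then of order one. So is the risk, by
Lemma \ref{low} with $(k,t,h)=(1,1,\rho)$ and the bound
$\|\hat\theta-\theta\|_F\le2\rho$. From now on let $m,d\ge3$. Then \eqref{cond} implies
\begin{equation}\label{weak}
1\le a\le m,\qquad1\le b\le m,\qquad1\le c\le\rho^q\le d .
\end{equation}

\subsubsection{Lower bound for $\ell_u(\ell_q)$}

Lemma \ref{low} applies to $\Theta_{u,q}$ whenever $k(th^q)^{u/q}\le\rho^u$. We make
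three such choices.
\begin{itemize}
\item $(k,t,h^2)=(\lfloor a\rfloor,1,\log d)$. Part (i) gives
$\Lo(\Theta_{u,q})\gtrsim a\log d$.
\item $(k,t,h^2)=(\lfloor b\rfloor,1,\log m)$. Here $k\le\rho^u\le d^{u/q}$ and
$d\le md/k$, so
\[
\log m\le\log(md/k)+\log k\le(1+u/q)\log(md/k).
\]
Part (ii) gives $\Lo(\Theta_{u,q})\gtrsim b\log m$.
\item $(k,t,h^2)=(1,\lfloor c\rfloor,\log d)$. If $c\le d^{1-\gamma}$, part (i) gives
$\Lo(\Theta_{u,q})\gtrsim\gamma c\log d$.
\end{itemize}
When $u\ge q$ we have $a\ge c$, and the first two choices suffice. This proves the lower
bound in (b).

\subsubsection{Upper bound for $\ell_u(\ell_q)$}

Let $p=u\vee q$. Since $\|\cdot\|_p$ is nonincreasing in $p$, each $\theta\in\Theta_{u,q}$
satisfies
\[
G_u(\theta)\le\sum_j\|\theta_j\|_q^u\le\rho^u,\qquad
S_p(\theta)\le\sum_j\|\theta_j\|_q^p\le\Big(\sum_j\|\theta_j\|_q^u\Big)^{p/u}\le\rho^p .
\]
Lemma \ref{up} with $k=t=1$ gives
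\[
\E\|\hat\theta-\theta\|_F^2\lesssim\rho^p(\log d)^{1-p/2}+\rho^u(\log m)^{1-u/2}+1
=(a\vee c)\log d+b\log m+1\le2\Psi .\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{t4}}

Theorems \ref{t1}--\ref{t3} do not depend on this section. As above, we may assume
$m,d\ge3$ and \eqref{weak}.

\subsubsection{Lower bound}

The bound $\Lo(\Theta_{u,q})\gtrsim b\log m$ was proved from \eqref{weak} alone. Since
$1\le\Lambda\le\log d$, the integer $t=\lfloor\rho^q\Lambda^{-q/2}\rfloor$ lies in
$[1,\rho^q]$, and so $\log(ed/t)\ge\Lambda$. Lemma \ref{low}(i) with $k=1$ and
$h^2=\Lambda$ gives $\Lo(\Theta_{u,q})\gtrsim t\Lambda\gtrsim\rho^q\Lambda^{1-q/2}$.

\subsubsection{Upper bound}

We let the level $\lambda$ depend on the column. For $t\in[d]$, write $\lambda_t$ and
$\xi_{j,t}$ for the quantities in \eqref{column}, and put
\[
V=\max_{j,t}\,(\xi_{j,t}^2-12t)_+,\qquad\nu=\sqrt{12+V}.
\]
Then $\E e^{V/4}\le1+m\sum_{t\ge1}e^{-t}\le2m$, so $\E\nu^2\lesssim\log m$ by Jensen's
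inequality.

Let $\Delta=\hat\theta-\theta$ and $y_j=\|\hat\theta_j\|_q\vee\|\theta_j\|_q\le\rho$.
Columns with $y_j=0$ have $\Delta_j=0$ and are omitted from all sums. For the others put
$t_j=\lceil y_j^q\rceil\in[d]$, so that $\xi_{j,t_j}\le(12y_j^q)^{1/2}+\nu$. Since
\eqref{column} holds for all $t$ at once,
\[
4\|\Delta\|_F^2\le8\langle Z,\Delta\rangle\le
\sum_j\Big\{8\lambda_{t_j}\|\Delta_j\|_1+8(12y_j^q)^{1/2}\|\Delta_j\|_2
+8\nu\|\Delta_j\|_2\Big\}.
\]
Apply \eqref{young} to the three terms with exponents $q$, $0$ and $u$. As
$\|\Delta_j\|_q^q\le2y_j^q$ and $G_u(\Delta)\le2\rho^u$, this yields
\[
\|\Delta\|_F^2\lesssim\sum_jy_j^q\big(1+\lambda_{t_j}^{2-q}\big)+\rho^u\nu^{2-u}.
\]
Put $x_j=y_j/\rho\in(0,1]$. Then $\sum_jx_j^u\le2$ and
$\lambda_{t_j}^2\le4\log(d/y_j^q)\le4\Lambda(1+\log(1/x_j))$. Because $u<q$, we have
$x^q(1+\log(1/x))\lesssim x^u$ on $(0,1]$. Therefore
\[
\sum_jy_j^q\big(1+\lambda_{t_j}^{2-q}\big)\lesssim\rho^q\Lambda^{1-q/2}\sum_jx_j^u
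\le2\rho^q\Lambda^{1-q/2}.
\]
Finally, $\rho^u\E\nu^{2-u}\lesssim\rho^u(\log m)^{1-u/2}=b\log m$ by Jensen's
inequality. \qed

\end{document}
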